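\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\D}{{\rm D}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tw}{{\rm Tw}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\id}{{\rm id}}
\newcommand{\ST}{{\rm ST}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\kv}{{\mathcal V}}
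\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ho}{H}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[On the universality of spherical twists]{On the universality of spherical twists on Calabi--Yau double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every derived autoequivalence of a smooth complex projective variety is intertwined, by a conservative Fourier--Mukai functor, with a product of spherical twists on a Calabi--Yau variety. The latter can be chosen to be the canonical cover of a higher-dimensional analogue of an Enriques surface. We also construct a single product of twelve spherical twists whose powers induce, on suitable families of simple objects, all birational self-maps of all varieties.
\end{abstract}
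\maketitle

\section{Introduction}

Let $Z$ be a Calabi--Yau variety, by which we mean a smooth projective variety with $\omega_Z\cong\ko_Z$ and $\Ho^i(Z,\ko_Z)=0$ for $0<i<\dim Z$. The basic non-standard autoequivalences of its derived category $\Db(Z)$ are the spherical twists of Seidel and Thomas \cite{ST}. We write $\Tw(Z)\subset\Aut(\Db(Z))$ for the group they generate. A single twist is easy to describe, and one would like to know how complicated a product of twists can be.

A common way of producing autoequivalences of $Z$ is to import them from another category. Ploog \cite{Ploog} does so from a surface to its Hilbert schemes of points, and Ploog and Sosna \cite{PS} from an Enriques surface $X$ to the Calabi--Yau cover $\mathrm{CY}_n$ of $X^{[n]}$. Krug and Sosna \cite{KS} attach an autoequivalence of the canonical cover to each admissible subcategory on a variety with canonical bundle of order two, and apply this to an embedding $\Db(X)\subset\Db(X^{[n]})$. These constructions start from rather special varieties. In another direction, Segal \cite{Segal} shows that any autoequivalence is the twist along a spherical functor, whose source is an abstract category built for the purpose.

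The aim of this paper is to show that \emph{every} autoequivalence of \emph{every} smooth projective variety can be imported, and that twists along spherical objects suffice. One series of Calabi--Yau varieties will do. Let $S$ be the del Pezzo surface of degree six. Throughout, $Z_N$ denotes an arbitrary double cover of $S^N$ branched along a smooth member of $|-2K_{S^N}|$. It is a Calabi--Yau variety of dimension $2N$.

\begin{thm}\label{main}
Let $V$ be a smooth complex projective variety and let $g_1,\dots,g_r\in\Aut(\Db(V))$. For all $N\gg0$ there are a conservative Fourier--Mukai functor $F\colon\Db(V)\to\Db(Z_N)$ and elements $\psi_1,\dots,\psi_r\in\Tw(Z_N)$ such that
\[\psi_iF\cong Fg_i\quad\text{for } i=1,\dots,r.\]
If $V$ and the $g_i$ are defined over $\overline\IQ$, then $F$ can be chosen faithful.
\end{thm}

For suitable branch divisors, $Z_N$ is the canonical cover of a variety with canonical bundle of order two, which is an Enriques surface when $N=1$. The $\psi_i$ can then be chosen to descend; see Proposition \ref{descent}.

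In Theorem \ref{main} the bound on $N$ depends on $V$ and the $g_i$. For birational maps in place of autoequivalences, one variety and one autoequivalence are enough.

\begin{thm}\label{universal}
For all $N\gg0$ there is an element $\psi\in\Tw(Z_N)$, a word of length twelve in six spherical twists and their inverses, with the following property. For every irreducible complex variety $V$ and every birational map $f\colon V\dashrightarrow V$ there are an integer $k\geq1$, a dense open subset $U\subset V$ and a perfect complex $\ke$ on $U\times Z_N$ such that the objects $\ke_v$, $v\in U$, are simple and pairwise non-isomorphic, and
\[\psi^k(\ke_v)\cong\ke_{f(v)}\]
for all $v$ in a dense open subset of $U$.
\end{thm}

Both results come from the following principle. Call an object $x$ \emph{regular} for a functor $\phi$ if $\Hom^*(x,y)\to\Hom^*(\phi x,\phi y)$ is bijective for all $y$.

\begin{thm}[Theorem \ref{extension}]
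Let $\kk$ be a proper DG category over $\IQ$ with a full exceptional collection and let $\phi$ be any endofunctor of $\kk$. For all $N\gg0$ there are a split spherical functor $F\colon\kk_\IC\to\Db(Z_N)$ and an element $\psi\in\Tw(Z_N)$ such that $\psi F\cong F\phi$ on the subcategory of $\phi$-regular objects.
\end{thm}

The idea is to glue three copies of $\kk$ into a cycle with monodromy $\phi$. Each copy gives a twist as in \cite{KS}, and these twists carry regular objects once around the cycle. Orlov \cite{Orlov} has realised all proper DG categories with a full exceptional collection on towers of projective bundles. We need a realisation on a variety with a Calabi--Yau double cover, and obtain it from a topological argument. The passage to arbitrary varieties relies on Krah's phantom \cite{Krah} and on a theorem of Efimov \cite{Efimov}.

Our method has limits. It gives no useful bound on $N$, it does not describe the whole group $\Aut(\Db(Z_N))$, and it does not apply to the varieties $\mathrm{CY}_n$; see Remark \ref{limits}.

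Section \ref{prelim} collects the facts we use. In Section \ref{proofs} we establish the above principle and deduce Theorem \ref{main}. Section \ref{sec:universal} is devoted to Theorem \ref{universal}.
\smallskip

\noindent
\textbf{Conventions.} Varieties are defined over $\IC$ unless stated otherwise. Triangulated categories come with DG enhancements, and functors are derived and given by DG bimodules, so that cones of natural transformations make sense. The right adjoint of $a$ is $a^R$. The extension of scalars of a $\IQ$-linear category $\kk$ is $\kk_\IC$, and functors keep their names under this operation. An exact functor is \emph{conservative} if it sends no non-zero object to zero.

\section{Preliminaries}\label{prelim}

\subsection{Double covers}\label{covers}
Let $Y$ be a smooth projective variety of dimension $d\geq2$ and $\pi\colon Z\to Y$ a smooth connected double cover with $\pi_*\ko_Z\cong\ko_Y\oplus\omega_Y$. Our example is $Z_N\to S^N$. The bundle $\omega_Z$ is trivial, and the projection formula and Serre duality give
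\begin{equation}\label{homs}
\Hom^i(\pi^*A,\pi^*B)\cong\Hom^i(A,B)\oplus\Hom^{d-i}(B,A)^\vee.
\end{equation}
So $\pi^*$ is faithful and sends exceptional objects to spherical ones.

\subsection{Twists along admissible subcategories}\label{twists}
The functor $\pi^*$ is spherical with cotwist $(-)\otimes\omega_Y$, a shift of the Serre functor. Hence, for the embedding $a\colon\ka\to\Db(Y)$ of an admissible subcategory, the functor $F_a:=\pi^*a$ is split spherical and
\[T_a:=\cone(\pi^*aa^R\pi_*\to\id)\]
is an autoequivalence of $\Db(Z)$; see \cite[Sect.\ 1]{Addington} and, for \'etale covers, \cite[Sect.\ 3.2]{KS}. If $E_1,\dots,E_m$ is a full exceptional collection of $\ka$, then
\begin{equation}\label{factor}
T_a\cong\ST_{F_aE_1}\cdots\ST_{F_aE_m}\in\Tw(Z)
\end{equation}
by \cite[Thm.\ 11]{AA}, where $\ST$ denotes the twist along a spherical object.

\subsection{Gluing}\label{gluing}
To a functor $\phi\colon\kb\to\ka$ one associates the \emph{gluing} $\ka\times_\phi\kb$; see \cite[Sect.\ 4]{KL} or \cite{Orlov}. It has a semi-orthogonal decomposition $\langle\ka,\kb\rangle$ whose embedding functors $a,b$ satisfy
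\[b^Ra=0,\qquad a^Rb\cong\phi.\]
Conversely, a category $\langle\ka,\kb\rangle$ with admissible components is the gluing along $a^Rb$. If $i\colon\ka\to\ka'$ is fully faithful, so is the induced functor $\ka\times_\phi\kb\to\ka'\times_{i\phi}\kb$.

We call a proper $\IQ$-linear category \emph{exceptional} if it has a full exceptional collection. A gluing of exceptional categories is exceptional, and a gluing of smooth proper categories is smooth and proper. Functors between smooth proper categories have both adjoints.

\subsection{Phantoms}\label{phantoms}
By a \emph{phantom} we mean a smooth proper $\IQ$-linear category $\kc$ such that the class of the diagonal bimodule vanishes in $K_0(\kc^{\rm op}\otimes\kc)$. As this class is the unit for convolution, it is the same to ask that the whole group vanishes. The tensor product of a phantom with a smooth proper category is again a phantom.

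\begin{thm}[{\cite[Sect.\ 6]{Efimov}}]\label{efimov}
Every phantom admits a fully faithful functor to an exceptional category.
\end{thm}

Krah \cite[Thm.\ 1.1]{Krah} constructs a non-full exceptional collection of $13$ line bundles on the blow-up $S'$ of $\IP^2$ in ten general points. We take the points to be rational, so that everything is defined over $\IQ$, and write $\kp\neq0$ for the orthogonal complement. The group $K_0(\Db(S')^{\rm op}\otimes\Db(S'))$ is free of rank $13^2$, and the collection already accounts for a direct summand of this rank. Hence $K_0(\kp^{\rm op}\otimes\kp)=0$ and $\kp$ is a phantom.

\subsection{Posets and quivers}\label{posets}
For a finite poset $P$, let $\D(P)$ be the bounded derived category of contravariant functors from $P$ to finite-dimensional $\IQ$-vector spaces. The representable functors $h_p$ satisfy $\Hom^*(h_p,M)\cong\Ho^*(M(p))$, and $h_q(p)$ is $\IQ$ if $p\leq q$ and zero otherwise. Every object is represented by a bounded complex of finite sums of the $h_p$. If $P\subset P'$ is a full subposet, then induction $\D(P)\to\D(P')$, $h_p\mapsto h_p$, is fully faithful, and its right adjoint is restriction.

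For a finite acyclic quiver $Q$, let $\D(Q)$ be the bounded derived category of its finite-dimensional representations over $\IQ$. This is an exceptional category.

\begin{lemma}\label{contraction}
Let $e$ be an arrow of $Q$ such that the quiver $Q/e$ obtained by contracting $e$ is acyclic. The functor $\D(Q/e)\to\D(Q)$ which puts the identity map on $e$ is fully faithful. Its essential image contains every representation on which $e$ is invertible, also after extension of scalars.
\end{lemma}

\begin{proof}
The groups $\Hom^*(M,M')$ are computed by the standard complex
\[\bigoplus_{v}\Hom(M_v,M'_v)\to\bigoplus_{v\to w}\Hom(M_v,M'_w).\]
The complex for $Q/e$ is the subcomplex of the one for $Q$ where the components at the two ends of $e$ agree and the component at $e$ vanishes. The quotient is acyclic. The second assertion is clear.
\end{proof}

\section{Proofs of the main results}\label{proofs}

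\subsection{Regular objects and twists}

\begin{definition}
Let $\phi\colon\kb\to\ka$ be a functor. An object $x\in\kb$ is \emph{$\phi$-regular} if the map $\Hom^*(x,y)\to\Hom^*(\phi x,\phi y)$ is bijective for all $y\in\kb$.
\end{definition}

\begin{lemma}\label{regular}
\begin{enumerate}
\item If $i$ is fully faithful, then every object is $i$-regular, and every object in the essential image of $i$ is $i^R$-regular.
\item If $x$ is $\phi$-regular and $\phi x$ is $\phi'$-regular, then $x$ is $\phi'\phi$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the identification $i^Rix\cong x$, the map $\Hom^*(ix,y)\to\Hom^*(i^Rix,i^Ry)$ is the adjunction isomorphism. The rest follows from the definition.
\end{proof}

We return to the situation of Subsections \ref{covers} and \ref{twists} and write $L_a=\cone(aa^R\to\id)$ for the left mutation.

\begin{lemma}\label{mutation}
We have $T_a\pi^*\cong\pi^*L_a$ on the subcategory ${}^\perp(a\ka)\subset\Db(Y)$.
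\end{lemma}

\begin{proof}
The cone of the unit $M\to\pi_*\pi^*M$ is $M\otimes\omega_Y$. For $M\in{}^\perp(a\ka)$, Serre duality gives $a^R(M\otimes\omega_Y)=0$. Thus the unit induces an isomorphism $\pi^*aa^RM\cong\pi^*aa^R\pi_*\pi^*M$. By the triangle identity, this isomorphism identifies the map defining $T_a\pi^*M$ with the pull-back of the counit $aa^RM\to M$.
\end{proof}

The next statement generalises the computation behind the braid relation in \cite{ST}, which corresponds to $\ka=\kb=\Db(\Spec\,\IC)$ and $\phi=\id$.

\begin{proposition}\label{transport}
Let $a\colon\ka\to\Db(Y)$ and $b\colon\kb\to\Db(Y)$ be embeddings of admissible subcategories with $b^Ra=0$, and set $\phi=a^Rb$. Then
\[T_bT_aF_b\cong F_a\phi[1]\]
on the subcategory of $\phi$-regular objects of $\kb$.
\end{proposition}

\begin{proof}
Set $c=L_ab$, so that there is a triangle of functors
\begin{equation}\label{triangle}
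a\phi\to b\to c\to a\phi[1].
\end{equation}
Since $b\kb\subset{}^\perp(a\ka)$, Lemma \ref{mutation} gives $T_aF_b\cong\pi^*c$. For $x,y\in\kb$, the first arrow of (\ref{triangle}) induces a map
\[\Hom^*(x,y)\cong\Hom^*(bx,by)\to\Hom^*(a\phi x,by)\cong\Hom^*(\phi x,\phi y),\]
which is the one given by $\phi$, by naturality of the counit. So $cx\in{}^\perp(b\kb)$ if $x$ is $\phi$-regular. On such objects Lemma \ref{mutation} applies again and yields $T_b\pi^*c\cong\pi^*L_bc$. Finally, $L_bb=0$ and $L_ba\cong a$, hence $L_bc\cong a\phi[1]$ by (\ref{triangle}).
\end{proof}

\subsection{Exceptional collections on powers of $S$}

A \emph{$P$-space}, for a finite poset $P$, will be a family $(X_p)_{p\in P}$ of non-empty subcomplexes of a finite simplex such that $X_q\subset X_p$ for $p\leq q$. The augmented rational chain complexes of the $X_p$ form an object $\tilde C(X)\in\D(P)$.

\begin{lemma}\label{spaces}
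For every $W\in\D(P)$ there are a $P$-space $X$ and an integer $s$ with $\tilde C(X)\cong W[s]$.
\end{lemma}

\begin{proof}
After a shift, $W$ is a complex of sums of the $h_p$ in homological degrees $0,\dots,\ell$. Fix $s\geq\ell+2$. We add the summands of $W$ one at a time, in order of increasing degree, and realise the resulting subcomplexes by $P$-spaces all of whose members are $(s-1)$-connected. For the zero complex, we take all $X_p$ to be the same point.

Suppose that $\tilde C(X)\cong W'[s]$ and that the next subcomplex is $W''=\cone(\xi\colon h_p[m-1]\to W')$ with $0\leq m\leq\ell$. We regard $\xi$ as a class in $\tilde\Ho_{s+m-1}(X_p,\IQ)$. For an $(s-1)$-connected space, the rational Hurewicz map is bijective in positive degrees up to $2s-2$; see \cite{KK}. So a non-zero rational multiple of $\xi$ is represented by a simplicial map from a triangulated $(s+m-1)$-sphere to $X_p$. Let $X_p^+\supset X_p$ be its simplicial mapping cone, formed in such a way that every simplex outside $X_p$ contains a new vertex.

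Put $X'_q=X_q\cup X_p^+$ for $q\leq p$ and $X'_q=X_q$ otherwise. This is a $P$-space. Its members are $(s-1)$-connected because, up to homotopy, we have attached a cell of dimension $s+m\geq s$. The quotient $\tilde C(X')/\tilde C(X)$ is $h_p\otimes C(X_p^+,X_p)\cong h_p[s+m]$, and the connecting map is the chosen multiple of $\xi$. Hence $\tilde C(X')\cong W''[s]$.
\end{proof}

\begin{lemma}\label{intoposet}
Every exceptional category admits a fully faithful functor to $\D(P)$ for some finite poset $P$.
\end{lemma}

\begin{proof}
We argue by induction on the length of the collection. By Subsection \ref{gluing}, it is enough to find, for given $P$ and $W\in\D(P)$, a poset $P'$ containing $P$ as a full subposet and an exceptional object $E\in\D(P')$ such that $\Hom^*(E,h_p)=0$ for all $p\in P$ and $E|_P$ is a shift of $W$.

Choose $X$ as in Lemma \ref{spaces}. Let $B$ be the set of all faces of the ambient simplex, including the empty one, ordered by reverse inclusion. We order $P'=P\sqcup B$ by declaring in addition that $p<\sigma$ if $\sigma$ is a face of $X_p$. Let $E$ be the complex having $\bigoplus_{\dim\sigma=i}h_\sigma$ in homological degree $i\geq-1$, with the simplicial differential. Then $E|_P=\tilde C(X)$. Moreover $\Hom^*(E,h_p)=0$, since $h_p$ vanishes on $B$.

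For $\sigma\in B$, the complex $E(\sigma)$ is the augmented chain complex of the simplex $\sigma$, which is acyclic unless $\sigma=\emptyset$. So $E$ is induced from a shift of a simple module over $B$. Simple modules over a poset are exceptional and induction is fully faithful, hence $E$ is exceptional.
\end{proof}

We view $S$ as the blow-up of $\IP^1\times\IP^1$ in $(1,1)$ and $(-1,-1)$, and let $C\subset S$ be the exceptional curve over the first point.

\begin{proposition}\label{embedding}
Let $\kt$ be an exceptional category. For all $N\gg0$ there is a fully faithful functor $\kt_\IC\to\Db(S^N)$ whose image consists of objects supported on $C\times S^{N-1}$.
\end{proposition}

\begin{proof}
The map $p\mapsto\{q\mid q\leq p\}$ makes any finite poset a full subposet of a Boolean lattice. By Lemma \ref{intoposet} we may therefore assume that $\kt=\D(\{0<1\}^n)$. The sheaves $\ko_S$, $\ko_S(C)$ and $\ko_C$ are exceptional, and we have $\Ho^*(\ko_S(C))=\IC$ and $\Ho^*(\ko_S(-C))=0$. For $N>n$ consider the sheaves
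\[\ko_C\boxtimes\ko_S(\epsilon_1C)\boxtimes\dots\boxtimes\ko_S(\epsilon_nC)\boxtimes\ko_S\boxtimes\dots\boxtimes\ko_S,\qquad\epsilon\in\{0,1\}^n.\]
By the K\"unneth formula, their Ext-algebra is concentrated in degree zero and is the incidence algebra of $\{0<1\}^n$. So they generate a subcategory equivalent to $\kt_\IC$.
\end{proof}

\subsection{Extending endofunctors}

\begin{thm}\label{extension}
Let $\phi_1,\dots,\phi_r$ be endofunctors of an exceptional category $\kk$. For all $N\gg0$ there are a fully faithful functor $a\colon\kk_\IC\to\Db(S^N)$ and elements $\psi_i\in\Tw(Z_N)$ such that
\[\psi_iF_a\cong F_a\phi_i\]
on the $\phi_i$-regular objects of $\kk_\IC$. If $\kk$ has a full exceptional collection of length $m$, then each $\psi_i$ is a word of length $6m$ in $3m$ spherical twists and their inverses. These spherical objects and the image of $F_a$ are supported over $C\times S^{N-1}$.
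\end{thm}

\begin{proof}
Suppose that $a\colon\kk\to\kt$ is a fully faithful functor to an exceptional category, and let $\phi$ be an endofunctor of $\kk$. Form $\kt'=\kt\times_{a\phi}\kk$ and let $b$ be the embedding of the new copy of $\kk$. Then $b^Ra=0$ and $a^Rb\cong\phi$. The functor $c=\cone(a\phi\to b)$ satisfies $a^Rc=0$ and $b^Rc\cong\id$. Now form
\[\kt''=\kt'\times_{c\oplus a[1]}\kk\]
and let $b'$ be the embedding of the last copy of $\kk$. We have $b'^Ra=b'^Rb=0$ and
\[a^Rb'\cong a^R(c\oplus a[1])\cong[1],\qquad b^Rb'\cong b^R(c\oplus a[1])\cong\id.\]
All these relations persist in any category which contains $\kt''$ as a full subcategory.

Starting from $\kt=\kk$, we perform this construction for $\phi_1,\dots,\phi_r$ in turn, and embed the result into $\Db(S^N)$ by Proposition \ref{embedding}. Fix $\phi=\phi_i$ with its embeddings $b,b'$. Every object is regular for an equivalence, so Proposition \ref{transport} gives
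\[T_{b'}T_aF_{b'}\cong F_a[2],\qquad T_{b'}T_bF_{b'}\cong F_b[1]\]
on all of $\kk_\IC$, and $T_bT_aF_b\cong F_a\phi[1]$ on $\phi$-regular objects. Set
\begin{equation}\label{word}
\psi=(T_bT_a)(T_{b'}T_b)(T_{b'}T_a)^{-1}.
\end{equation}
For $\phi$-regular $x$, the three factors act, functorially in $x$, by
\[F_ax\longmapsto F_{b'}x[-2]\longmapsto F_bx[-1]\longmapsto F_a\phi x.\]
The remaining assertions follow from (\ref{factor}) and Proposition \ref{embedding}.
\end{proof}

\subsection{Application to arbitrary varieties}

There are two obstacles to applying Theorem \ref{extension} to $\Db(V)$. The variety need not be defined over $\IQ$, and its derived category need not embed into an exceptional one. We deal with the first by viewing $V$ as a fibre of a family, and with the second by tensoring with a phantom.

\begin{lemma}\label{spread}
Let $V$ and $g_1,\dots,g_r$ be as in Theorem \ref{main}. There are a smooth projective $\IQ$-scheme $W$, a closed embedding $j\colon V\to W_\IC$ and endofunctors $\gamma_i$ of $\Db(W)$ such that $\gamma_ij_*\cong j_*g_i$ and all objects $j_*E$ are $\gamma_i$-regular. If $V$ and the $g_i$ are defined over $\overline\IQ$, then $V$ can be taken to be a connected component of $W_\IC$.
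\end{lemma}

\begin{proof}
The $g_i$ and their inverses are Fourier--Mukai transforms by Orlov's theorem; see \cite[Thm.\ 5.14]{Huybrechts}. Hence there is a finitely generated $\IQ$-subalgebra $R\subset\IC$ with $B=\Spec\,R$ smooth, over which $V$ has a smooth projective model $\kv\to B$, and the kernels of the $g_i$ have models $\kg_i\in\Db(\kv\times_B\kv)$ which are invertible for convolution over $B$. The inclusion $R\subset\IC$ defines a closed point of $B_\IC$ whose fibre is $V$. In the case of $\overline\IQ$ we take $R$ to be a number field.

By resolution of singularities, $\kv\to B$ extends to a morphism $W\to\overline B$ of projective $\IQ$-schemes such that $W$ is smooth and $\kv$ is the preimage of $B$. Extend $\kg_i$ to a bounded coherent complex on $W\times_{\overline B}W$, and let $\gamma_i$ be the transform whose kernel is the push-forward of this complex to $W\times W$. Then $\gamma_ij_*\cong j_*g_i$ by base change.

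Restriction to the open subset $\kv_\IC$ intertwines $\gamma_i$ with the autoequivalence of $\Db(\kv_\IC)$ defined by $\kg_i$. The objects $j_*E$ and $\gamma_ij_*E$ are supported on $V$, so morphisms out of them may be computed on $\kv_\IC$. Therefore $j_*E$ is $\gamma_i$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W$ and the $\gamma_i$ from Lemma \ref{spread}, and let $\kp$ be Krah's phantom. Then $\kc=\kp\otimes\Db(W)$ is a phantom. By Theorem \ref{efimov}, there is a fully faithful functor $e\colon\kc\to\kk$ to an exceptional category. Put
\[\phi_i=e\,(\id\otimes\gamma_i)\,e^R.\]
Fix a non-zero object $A\in\kp_\IC$. For $E\in\Db(V)$, the object $A\boxtimes j_*E$ is regular for $\id\otimes\gamma_i$. Indeed, it suffices to test this against box products, since these generate $\kc_\IC$, and then it follows from the K\"unneth formula. By Lemma \ref{regular}, the object $e(A\boxtimes j_*E)$ is $\phi_i$-regular, and $\phi_i$ sends it functorially to $e(A\boxtimes j_*g_iE)$.

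Apply Theorem \ref{extension} to the $\phi_i$ and define
\[F(E)=\pi^*ae(A\boxtimes j_*E).\]
This functor is given by a DG bimodule, so it is a Fourier--Mukai transform, and it satisfies $\psi_iF\cong Fg_i$. The functors $\pi^*$, $a$, $e$ and $A\boxtimes(-)$ are faithful. The functor $j_*$ is conservative, and it is faithful if $V$ is a component of $W_\IC$.
\end{proof}

\begin{remark}
One can also run the proof of Theorem \ref{extension} with $\kc$ in place of $\kk$. The glued category is then a phantom, so it embeds into $\Db(S^N)$ by Theorem \ref{efimov} and Proposition \ref{embedding}. In this version, (\ref{word}) is a product of six twists along spherical functors whose source has no Hochschild homology. Thus Theorem \ref{main} remains true if $\Tw(Z_N)$ is replaced by the group of autoequivalences acting trivially on cohomology.
\end{remark}

\subsection{Application to canonical bundles of order two}

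The involution $(x,y)\mapsto(-x,-y)$ lifts to an involution $\iota$ of $S$ which has four fixed points and satisfies $C\cap\iota(C)=\emptyset$. We let it act diagonally on $S^N$. Assume that $Z_N$ is given in the total space of $\omega_{S^N}^{-1}$ by an equation $t^2=s$, where the section $s$ is $\iota$-invariant and does not vanish at any fixed point. Such sections with smooth zero locus exist by Bertini's theorem, because the squares of the eigensections of $\omega_{S^N}^{-1}$ have no common zero.

At each fixed point, $\iota$ acts trivially on the fibre of $\omega_{S^N}^{-1}$. So the composition $\tau$ of its natural lift to $Z_N$ with $t\mapsto-t$ is a free involution. The quotient $q\colon Z_N\to X_N$ satisfies $\chi(\ko_{X_N})=1$. Hence $\omega_{X_N}$ has order two and $q$ is the canonical cover. The surface $X_1$ is an Enriques surface.

\begin{proposition}\label{descent}
In this situation, the $\psi_i$ of Theorem \ref{main} can be chosen to commute with $\tau^*$. They then descend to autoequivalences $\overline\psi_i$ of $\Db(X_N)$, and the conservative functor $q_*F$ satisfies $\overline\psi_iq_*F\cong q_*Fg_i$.
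\end{proposition}

\begin{proof}
The image of $F$ and the spherical objects occurring in $\psi_i$ are supported on $D=\pi^{-1}(C\times S^{N-1})$. The conjugate $\psi_i'=\tau^*\psi_i\tau^*$ is a product of twists along objects supported on $\tau(D)$, which is disjoint from $D$. Therefore $\psi_i'$ commutes with $\psi_i$, and $\psi_i'F\cong F$. We replace $\psi_i$ by $\psi_i\psi_i'$, which commutes with $\tau^*$. By \cite[Sect.\ 4]{BM} there is then an autoequivalence $\overline\psi_i$ with $\overline\psi_iq_*\cong q_*\psi_i$.
\end{proof}

\begin{remark}\label{limits}
Our configurations contain pairs of spherical objects with a one-dimensional space of morphisms. These cannot both be pulled back along an \'etale double cover, since the Euler pairing of two such pull-backs is even. This is why we use a branched cover. We do not know whether Theorem \ref{main} holds for the varieties $\mathrm{CY}_n$ of \cite{KS}.
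\end{remark}

\section{A universal product of twists}\label{sec:universal}

To prove Theorem \ref{universal} we apply Theorem \ref{extension} to a single endofunctor of the derived category of a Kronecker quiver. The variety $V$ and the map $f$ are encoded in the representation on which this functor acts. That birational substitutions in non-commuting variables can be obtained from derived categories is an idea of Usnich \cite{Usnich}.

\subsection{Substitutions of matrices}

Let $Q_m$ be the quiver with two vertices $u,w$ and arrows $a_0,\dots,a_m\colon u\to w$. For a tuple $X=(X_1,\dots,X_m)$ of complex square matrices of equal size, we denote by $M(X)$ the representation with $a_0=1$ and $a_i=X_i$.

\begin{definition}
A partially defined transformation $\alpha$ of such tuples is \emph{functorial} if there is an endofunctor $\phi$ of $\D(Q_m)$ such that $M(X)$ is $\phi$-regular and $\phi M(X)\cong M(\alpha X)$ for every $X$ in the domain of $\alpha$, of whatever size.
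\end{definition}

By Lemma \ref{regular}, a composition of functorial transformations is functorial.

\begin{lemma}\label{moves}
The following transformations are functorial.
\begin{enumerate}
\item Invertible linear substitutions of $X_1,\dots,X_m$ with rational coefficients.
\item For $i\neq j$, the replacement of $X_i$ by $X_iX_j^{\pm1}$ or by $X_j^{\pm1}X_i$, on tuples with $X_j$ invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitutions in (1) come from automorphisms of the path algebra. For (2), we slide one end of the arrow $a_i$ along $a_j$ and back along $a_0$. Consider the following acyclic quivers.
\begin{itemize}
\item $\Gamma$ arises from $Q_m$ by replacing $a_i$ with a new vertex $s$ and arrows $x\colon s\to w$ and $t\colon s\to u$.
\item $\Gamma'$ arises from $\Gamma$ by replacing $t$ with an arrow $t'\colon s\to w$.
\item $\Gamma_l$, for $l\neq i$, arises from $\Gamma$ by replacing $a_l$ and $t$ with a new vertex $v$ and arrows $a'\colon u\to v$, $a''\colon v\to w$ and $t''\colon s\to v$.
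\end{itemize}
We have $\Gamma/t=Q_m$, $\Gamma_l/a'=\Gamma$ and $\Gamma_l/a''=\Gamma'$. So Lemma \ref{contraction} gives fully faithful functors
\[\D(Q_m)\to\D(\Gamma)\to\D(\Gamma_j)\leftarrow\D(\Gamma')\to\D(\Gamma_0)\leftarrow\D(\Gamma)\leftarrow\D(Q_m).\]
Let $\phi$ be the composition from left to right, in which the backward arrows are replaced by their right adjoints.

A representation of $\Gamma$ with $a_l$ invertible has the same image in $\D(\Gamma_l)_\IC$ as the representation of $\Gamma'$ with $t'=a_lt$ and all other maps unchanged. Now $M(X)$ gives the representation of $\Gamma$ with $t=1$ and $x=X_i$. If $X_j$ is invertible, this corresponds to $t'=X_j$ on $\Gamma'$, then to $t=X_j$ on $\Gamma$, and finally to $a_i=xt^{-1}=X_iX_j^{-1}$ on $Q_m$. Each right adjoint is applied to an object in the image of the corresponding embedding. Hence $M(X)$ is $\phi$-regular by Lemma \ref{regular}.

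Reading the diagram from right to left gives $X_iX_j$. Using the opposite quivers gives the multiplications from the left.
\end{proof}

\begin{corollary}\label{henon}
Let $\alpha$ be the transformation of $8$-tuples $(X,Y,A,B,G,P,\Lambda,J)$ which fixes the last six entries and acts on the first two by
\[(X,Y)\longmapsto\bigl(Y,\ PXP^{-1}+G(Y+A)^{-1}B\bigr).\]
It is defined when $P$, $G$ and $Y+A$ are invertible, and it is functorial.
\end{corollary}

\begin{proof}
Conjugate the first entry by $P$, and add $A$ to the second. Multiply the fourth entry from the left by the inverse of the second and then by $G$, and add the result to the first. Restore the fourth and the second entry by undoing the steps which changed them. Finally, interchange the first two entries. Every step is covered by Lemma \ref{moves}.
\end{proof}

\subsection{Birational maps as recurrences}

We next break up an automorphism of a function field into steps of one fixed shape. The proof combines Hua's observation that multiplication can be expressed through addition and inversion with Bennett's method \cite{Bennett} of making a computation reversible.

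\begin{lemma}\label{recurrence}
Let $K$ be a finitely generated field over $\IC$ and $\sigma\in\Aut(K/\IC)$. There are integers $n,k\geq1$ and vectors $u_t\in K^n$, $t\in\IZ$, such that the entries of $u_0$ generate $K$, and
\begin{equation}\label{rec}
u_{t+k}=\sigma(u_t),\qquad u_{t+1}=u_{t-1}+\frac{c_t}{u_{t,j_t}+e_t}\,\mathbf e_{i_t}.
\end{equation}
Here $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis, the denominators are non-zero, and the indices $i_t,j_t$ and constants $c_t,e_t\in\IC$ depend only on $t$ modulo $k$.
\end{lemma}

\begin{proof}
Consider two infinite rows of registers, numbered $0$ and $1$. Each register holds an element of $K$, and almost all of them hold zero. A \emph{move} adds $c/(y+e)$ to a \emph{target} register in one row. Here $y$ is the content of a \emph{source} register in the other row, and $c,e\in\IC$ satisfy $y+e\neq0$.

Fix a finite set $I$ of registers in row $0$ whose contents generate $K$. For $\epsilon\in\{0,1\}$, let $K_\epsilon$ be the set of those $g\in K$ that can be added to a register $\rho\notin I$ of row $\epsilon$ by a sequence of moves with the following properties: it never changes $I$, never uses $\rho$ as a source, and otherwise involves only registers which hold zero both before and after the sequence. We claim that $K_0=K$.

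Each $K_\epsilon$ is a $\IC$-vector space, because sequences can be concatenated and the moves with target $\rho$ can be rescaled. It contains $\IC$, as one sees by using an empty source. Furthermore,
\begin{equation}\label{invert}
0\neq g\in K_\epsilon\quad\Longrightarrow\quad 1/g\in K_{1-\epsilon}.
\end{equation}
Indeed, add $g$ to an empty register, use that register as a source, and subtract $g$ again. Let $g\in K_\epsilon$ be non-constant. By (\ref{invert}) we have $g/(g-1)=1+1/(g-1)\in K_{1-\epsilon}$. By (\ref{invert}) again, $1-1/g\in K_\epsilon$. So $K_\epsilon$ is closed under inversion, and $K_0=K_1$. The identity
\[\frac1g-\frac1{g+1}=\frac1{g^2+g}\]
shows that $K_0$ is closed under squares, hence under products. Thus it is a field. For the content $y$ of a register in $I$ and general $e$, we have $1/(y+e)\in K_1$, so $y\in K_0$. This proves the claim.

Let $x$ be a tuple of generators of $K$. Then $\sigma x$ also generates $K$. Using two blocks of registers in row $0$, which serve in turn as $I$, we can perform the changes
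\[(x,0)\rightsquigarrow(x,\sigma x)\rightsquigarrow(\sigma x,\sigma x)\rightsquigarrow(\sigma x,0),\]
with all other registers holding zero at the beginning and at the end. This takes finitely many moves and involves, say, the first $n$ registers of each row. By inserting moves with $c=0$, we arrange that the moves are numbered $t=0,\dots,k-1$, with $k>0$ even, and that the source of move $t$ lies in row $t$ modulo $2$.

Let $u_0$ and $u_{-1}$ be the initial contents of rows $0$ and $1$, and let $u_{t+1}$ be the content of the target row after move $t$. The second equation of (\ref{rec}) then holds for $0\leq t<k$, and we have $u_{k-1}=\sigma(u_{-1})$ and $u_k=\sigma(u_0)$. We extend the sequence to all $t$ by the first equation. The second one is preserved because $\sigma$ fixes $\IC$.
\end{proof}

\subsection{The universal twist}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\phi$ be an endofunctor of $\D(Q_8)$ realising the transformation $\alpha$ of Corollary \ref{henon}, and let $F_a$ and $\psi$ be given by Theorem \ref{extension}. Since $\D(Q_8)$ is generated by an exceptional pair, $\psi$ is a word of length twelve in six spherical twists and their inverses. For every tuple $X$ in the domain of $\alpha$ we have
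\begin{equation}\label{step}
\psi\bigl(F_aM(X)\bigr)\cong F_aM(\alpha X).
\end{equation}
None of this depends on $V$ or $f$.

Now apply Lemma \ref{recurrence} to $K=\IC(V)$ and $\sigma=f^*$. We use matrices whose rows and columns are indexed by $\IZ/k\times\{1,\dots,n\}$. For $t\in\IZ$, let $Y_t$ be the diagonal matrix over $K$ with entry $u_{s,j}$ in position $(s,j)$, where $t\leq s<t+k$. Then $Y_{t+k}=\sigma(Y_t)$. We choose constant matrices as follows.
\begin{itemize}
\item $P$ is the matrix of the permutation $(s,j)\mapsto(s+2,j)$.
\item $G$ is the matrix of a permutation sending $(s,j_s)$ to $(s+1,i_s)$ for all $s$.
\item $A$ is diagonal with entry $e_s$ in position $(s,j_s)$. The other entries are general, so that all $Y_t+A$ are invertible over $K$.
\item $B=\Delta G^{-1}$, where $\Delta$ is diagonal with entry $c_s$ in position $(s,j_s)$ and zero elsewhere.
\item $\Lambda$ is diagonal with distinct entries, and all entries of $J$ are equal to $1$.
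\end{itemize}
The matrices $PY_{t-1}P^{-1}$ and $G(Y_t+A)^{-1}B$ are diagonal. For $t\leq s<t+k$, their blocks with index $s+1$ are the two summands of $u_{s+1}$ in (\ref{rec}). Hence
\[Y_{t+1}=PY_{t-1}P^{-1}+G(Y_t+A)^{-1}B.\]
So the tuples $X^{(t)}=(Y_{t-1},Y_t,A,B,G,P,\Lambda,J)$ satisfy $\alpha X^{(t)}=X^{(t+1)}$ and $X^{(k)}=f^*X^{(0)}$.

Let $U\subset V$ be a smooth dense open subset on which the entries of $X^{(0)}$ are regular and $u_0\colon U\to\IC^n$ is injective. Then $M(X^{(0)})$ is a family of representations over $U$. Applying $F_a$ gives a perfect complex $\ke$ on $U\times Z_N$ with $\ke_v=F_aM(X^{(0)}(v))$. For $v$ in a dense open subset, $f(v)$ is defined and lies in $U$, and the tuples $X^{(0)}(v),\dots,X^{(k)}(v)$ are defined and lie in the domain of $\alpha$. For such $v$, Equation (\ref{step}) yields
\[\psi^k(\ke_v)\cong F_aM\bigl(X^{(k)}(v)\bigr)=\ke_{f(v)}.\]

Representations of a quiver have no extensions in degree $2N\geq2$. So (\ref{homs}) identifies $\Hom(\ke_v,\ke_{v'})$ with the space of matrices intertwining $X^{(0)}(v)$ and $X^{(0)}(v')$. Such a matrix commutes with $\Lambda$ and $J$, hence is a scalar. It can be non-zero only if $u_0(v)=u_0(v')$, that is, if $v=v'$. Therefore the $\ke_v$ are simple and pairwise non-isomorphic.
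\end{proof}

Any behaviour of a birational map can now be found among the powers of $\psi$. Here is one instance.

\begin{corollary}
Some power of $\psi$ acts on a rational three-dimensional family of simple objects by a birational map whose first dynamical degree is transcendental.
\end{corollary}

\begin{proof}
By \cite{BDJK}, there is a birational self-map of $\IP^3$ with transcendental first dynamical degree. Apply Theorem \ref{universal} to it.
\end{proof}

\end{document}
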